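\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
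\newcommand{\bO}{\mathbf{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\begin{document}

\title{Character tables and Sylow subgroups with three generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C15, 20D20}
\keywords{Character table, Sylow subgroup, number of generators, Galois action}

\begin{abstract}
We show that, for every prime $p$ and every $d\le 3$, the character table of a finite group decides whether its Sylow $p$-subgroups need exactly $d$ generators. For $p=d=3$ this cannot be decided from the Galois action on the principal block alone. As a key step, we prove that the character table of a finite group determines the character table of the almost simple group induced on a simple factor of a nonabelian minimal normal subgroup.
\end{abstract}

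\maketitle

\section{Introduction}

Brauer's Problem 12 asks how much of a Sylow $p$-subgroup $P$ of a finite group $G$ can be seen in the character table of $G$. A basic test case is the number of generators of $P$, that is, the index $|P:\Phi(P)|$. It is well known that the table detects whether $P$ is cyclic \cite[Cor.~3.12]{Nav18}. Navarro, Rizo, Schaeffer Fry and Vallejo \cite{NRSV21} showed that it detects whether $|P:\Phi(P)|=p^2$ when $p=2$, and Moret\'o and Sambale \cite{MS23} did the same for $p$-constrained groups. Let $\sigma$ be the Galois automorphism that raises $p$-power roots of unity to the power $1+p$ and fixes those of $p'$-order. For $p=3$, Ketchum, Mart\'inez, Rizo and Schaeffer Fry \cite{KMRS26}, building on \cite{Ket25}, proved that $|P:\Phi(P)|=9$ whenever $\sigma$ fixes exactly $6$ or $9$ characters of height zero in the principal block.

These results stop at two generators. Our main theorem reaches three, for all primes and all finite groups.

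\begin{theoA}\label{thm:A}
Let $p$ be a prime, let $G$ and $\wt G$ be finite groups with the same character table, and let $P\in\Syl_p(G)$ and $\wt P\in\Syl_p(\wt G)$. If $|P:\Phi(P)|\le p^3$, then $|\wt P:\Phi(\wt P)|=|P:\Phi(P)|$.
\end{theoA}

Power maps are not part of the character table here. For $p=3$, the table therefore decides both whether $|P:\Phi(P)|=9$ and whether $|P:\Phi(P)|=27$.

Unlike the result of \cite{KMRS26}, Theorem \ref{thm:A} is not a counting criterion, and for three generators no criterion of that kind exists. Indeed, each of the Frobenius groups
\[
C_3^3\rtimes C_2\qquad\text{and}\qquad C_3^4\rtimes Q_8
\]
has a single $3$-block and exactly $15$ irreducible characters, all rational and of degree prime to $3$. So even the Galois-equivariant bijections predicted by the Alperin--McKay--Navarro conjecture do not separate three generators from four.

We argue by induction along a chief series, as in \cite{MS23} and in the work of Navarro and Sambale \cite{NS23} on the condition $|P:P'|=p^2$. For an abelian chief factor $N$, the main task is to compare the Sylow normalizers of the stabilizers of characters of $N$. For a nonabelian chief factor we pass to almost simple groups, an idea used in \cite[Thm.~3.4]{NRSV21} and \cite[Prop.~6]{MS23}. The following general result makes this possible.

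\begin{theoA}\label{thm:B}
Let $N=S_1\times\dots\times S_n$ be a minimal normal subgroup of a finite group $G$, where the $S_i$ are nonabelian simple. Then the character table of $G$ determines the character table of $\N_G(S_1)/\C_G(S_1)$, as well as the permutation character of $G$ on $\{S_1,\dots,S_n\}$.
\end{theoA}

Both theorems depend on the classification of finite simple groups. The almost simple groups that we have to treat include the linear, unitary, $D_4$ and $E_6^{\pm}$ cases left open in \cite[Sec.~2]{MS23}. We do not know whether Theorem \ref{thm:A} holds without the bound $p^3$.

Section \ref{sec:aux} collects auxiliary results, and Section \ref{sec:B} proves Theorem \ref{thm:B}. Section \ref{sec:red} reduces Theorem \ref{thm:A} to two statements on simple groups, which are proved in Section \ref{sec:simple}.

\section{Auxiliary results}\label{sec:aux}

For a finite group $X$ with $P\in\Syl_p(X)$, we write
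\[
|P:\Phi(P)|=p^{d_p(X)},\qquad C(X)=\bO_{p'}(\C_X(P)),\qquad E(X)=\N_X(P)/P\C_X(P).
\]
Then $E(X)$ is a $p'$-subgroup of $\GL(P/\Phi(P))$, and $|\N_X(P):P|=|C(X)||E(X)|$.

\subsection{Groups with the same character table}

When $G$ and $\wt G$ have the same character table, we fix bijections of classes and of characters that preserve values, and we mark corresponding objects with a tilde. The bijections preserve class sizes, the structure constants for products of class sums and of characters, and Galois action. Normal subgroups correspond, and corresponding quotients have the same table. By a theorem of Higman, the orders of elements in corresponding classes have the same prime divisors \cite[Thm.~8.21]{Isa76}. Corresponding chief factors are isomorphic by \cite{KLST90} (see also \cite[Thm.~4.1]{NS23}). We use these facts without further comment.

\begin{defi}
Let $H$ and $\wt H$ have the same character table. Subgroups $L\le H$ and $\wt L\le\wt H$ are \emph{matched} if there is a bijection $\psi\mapsto\wt\psi$ from $\Irr(L)$ to $\Irr(\wt L)$, sending $1_L$ to $1_{\wt L}$, such that
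\[
[\eta_L\psi,\psi']=[\wt\eta_{\wt L}\wt\psi,\wt\psi']\qquad\text{for all }\eta\in\Irr(H)\text{ and }\psi,\psi'\in\Irr(L).
\]
\end{defi}

\begin{lem}\label{lem:matched}
Suppose that $L\le H$ and $\wt L\le\wt H$ are matched.
\begin{enumerate}
\item The characters $(1_L)^H$ and $(1_{\wt L})^{\wt H}$ correspond, and $\wt\psi(1)=\psi(1)$ for all $\psi\in\Irr(L)$.
\item For each class $\mathcal C$ of $H$, the sets $\mathcal C\cap L$ and $\wt{\mathcal C}\cap\wt L$ have the same size, and they consist of the same number of classes of $L$ and $\wt L$, respectively.
\item The principal $p$-blocks of $L$ and $\wt L$ correspond, and $\bO^p(L)=L$ if and only if $\bO^p(\wt L)=\wt L$.
\item If $K\trianglelefteq H$, then $LK/K$ and $\wt L\wt K/\wt K$ are matched.
\end{enumerate}
\end{lem}

\begin{proof}
By Frobenius reciprocity, $\psi^H$ corresponds to $\wt\psi^{\wt H}$, and (i) follows.

Multiplication by the characteristic function of $\mathcal C$ is a linear map on the class functions of $L$. Its matrix in the basis $\Irr(L)$ is the same for both groups. Its trace is the number of classes of $L$ in $\mathcal C$, and its entry at $(1_L,1_L)$ is $|\mathcal C\cap L|/|L|$. This proves (ii).

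The same matrices give the sum $s(\psi)$ of the values of $\psi$ on the $p'$-elements of $L$. Now $\psi$ lies in the principal block if and only if $s(\psi)\ne0$ \cite[Thm.~3.19]{Nav98}. Also, $\bO^p(L)<L$ if and only if $s(\psi)=s(1_L)$ for some linear $\psi\neq 1_L$. This proves (iii).

Part (iv) holds because $\Irr(L/(L\cap K))$ is the set of constituents of the characters $\eta_L$ with $\eta\in\Irr(H/K)$.
\end{proof}

Let $N$ be a normal $p$-subgroup of $G$, and let $P\in\Syl_p(G)$. We put
\[
U=\Irr\bigl(N/(N\cap\Phi(P))\bigr),\qquad\text{so that}\qquad |U|=p^{d_p(G)-d_p(G/N)}.
\]
Let $\cO$ be the set of $G$-orbits on $\Irr(N)$ that meet $U$. The use of $\sigma$ in the next proof follows \cite[Lem.~3]{MS23}; compare also \cite[Lems.~2.5 and 2.6]{KMRS26}.

\begin{lem}\label{lem:U}
Let $G$ and $\wt G$ have the same character table, and keep the notation above.
\begin{enumerate}
\item If $O\in\cO$, then $O\cap U$ is the set of $P$-fixed points in $O$, and it is a single $\N_G(P)$-orbit.
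\item There is a Galois-equivariant bijection $O\mapsto\wt O$ from $\cO$ to $\wt\cO$ such that $G_\lambda/N\le G/N$ and $\wt G_{\wt\lambda}/\wt N\le\wt G/\wt N$ are matched for $\lambda\in O$ and $\wt\lambda\in\wt O$. If $p=2$, the matching can be chosen to commute with Galois action.
\end{enumerate}
\end{lem}

\begin{proof}
By the Frattini argument, $\N_G(P)$ is transitive on the $P$-fixed points of $O$. Since $U$ is $\N_G(P)$-stable and fixed pointwise by $P$, we obtain (i).

Let $\lambda\in U$, and extend it to a character of $P/\Phi(P)$. Composing with the transfer $G_\lambda\to P/P'$ and taking a suitable power, we get an extension $\mu$ of $\lambda$ to $G_\lambda$ with $\mu^p=1$. Then $\chi=\mu^G$ is irreducible, $\sigma$-invariant and of $p'$-degree. Conversely, $\langle\sigma\rangle$ acts on $\Irr(P)$ as a $p$-group, so the restriction to $P$ of a $\sigma$-invariant character of $p'$-degree has a $\sigma$-invariant linear constituent. Such a constituent is trivial on $\Phi(P)$. Hence $\cO$ consists of the orbits that lie under a $\sigma$-invariant irreducible character of $p'$-degree. Two irreducible characters lie over the same orbit exactly when their restrictions to $N$ are not orthogonal. This gives the bijection.

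The character $\chi$ has least degree in $\Irr(G|\lambda)$. Since $\wt\lambda$ also extends to its stabilizer, we have $\wt\chi=\wt\mu^{\wt G}$ for some extension $\wt\mu$ of $\wt\lambda$. By the theorems of Clifford and Gallagher, $\psi\mapsto(\mu\psi)^G$ is a bijection $\Irr(G_\lambda/N)\to\Irr(G|\lambda)$, and likewise for $\wt G$. The resulting bijection is a matching, because
\[
[\eta_{G_\lambda}\psi,\psi']=[\eta\,(\mu\psi)^G,(\mu\psi')^G]\qquad\text{for }\eta\in\Irr(G/N).
\]
If $p=2$, then $\mu$, $\wt\chi$ and $\wt\lambda$ are rational. Hence so is $\wt\mu$, and the last assertion follows.
\end{proof}

\subsection{Sylow automizers}

We need the following result from \cite{NV17,ST18}.

\begin{thm}[Navarro--Vallejo, Schaeffer Fry--Taylor]\label{thm:NV}
Let $p=2$ and let $X$ be a finite group. Then $E(X)=1$ if and only if every irreducible character of odd degree in the principal $2$-block of $X$ is fixed by the Galois automorphism that fixes $2$-power roots of unity and squares those of odd order.
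\end{thm}

\begin{lem}\label{lem:E}
Let $X$ be a finite group of order divisible by $p$.
\begin{enumerate}
\item The character table of $X$ determines $|E(X)|$ modulo $p$.
\item If $p$ is odd and $E(X)=1$, then $\bO^p(X)<X$.
\end{enumerate}
\end{lem}

\begin{proof}
Letting $P\in\Syl_p(X)$ act by conjugation, we see that the number of $p'$-elements of $X$ is congruent to $|C(X)|$ modulo $p$. Also $|X:P|\equiv|C(X)||E(X)|\pmod p$. This gives (i).

For (ii), after passing to a quotient we may assume that $P$ lies in a minimal normal subgroup $M$. For odd $p$, every nonabelian simple group $S$ of order divisible by $p$ has $E(S)\ne1$ \cite[Cor.~1.2]{GMN04}. Thus $M=P$ is central in $X$, and $X$ has a normal $p$-complement.
\end{proof}

For small Sylow subgroups, $|E(X)|$ is controlled by two numbers that agree for matched subgroups. Let $k_p(X)$ be the number of classes of nontrivial $p$-elements of $X$, and let $\rho(X)$ be the proportion of $p'$-elements in $X$.

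\begin{lem}\label{lem:count}
Let $P\in\Syl_p(X)$ and $E=E(X)$.
\begin{enumerate}
\item If $P\cong C_q\times C_q$ with $q>1$, then
\[
k_p(X)-q(1-\rho(X))=\frac{(q-1)(q^2-1)}{q|E|}.
\]
\item Suppose that $P$ is extraspecial of order $p^3$ and exponent $p$, with center $Z$. Let $J$ be the set of cosets in $P/Z$ whose elements are not $X$-conjugate into $Z$. Then
\[
k_p(X)-p(1-\rho(X))=\frac{(p-1)(p^2-1+p|J|)}{p^2|E|}.
\]
Moreover, $k_p(X)=1$ if and only if $J=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
Sorting elements by their $p$-parts gives
\begin{equation}\label{eq:rho}
1-\rho(X)=\sum_x\rho(\C_X(x))=\sum_x\frac{\rho(\C_X(x)/\langle x\rangle)}{o(x)},
\end{equation}
where $x$ runs over representatives of the classes of nontrivial $p$-elements. If $P$ is abelian, these classes correspond to $E$-orbits on $P$, and $\C_X(x)/\langle x\rangle$ has Sylow subgroup $P/\langle x\rangle$ with automizer $E_x$. By induction on $|P|$, we get
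\begin{equation}\label{eq:ab}
\rho(X)=\rho(P\rtimes E)=\frac1{|E|}\sum_{e\in E}\frac1{|\C_P(e)|}\qquad\text{for abelian }P.
\end{equation}

In (i), the left side is therefore the average over $e\in E$ of $y-(q+1)+q/y$, where $y=|\C_P(e)|$. For $e\ne1$, the group $\C_P(e)$ is a proper direct factor of $P$, so $y\in\{1,q\}$ and the term vanishes. The term for $e=1$ gives the formula.

In (ii), the left side is $\sum_x(1-p\rho(\C_X(x)))$ by \eqref{eq:rho}. Let $E_0=E\cap\SL_2(p)$. By Burnside's fusion theorem, exactly $(p-1)|E_0|/|E|$ classes meet $Z\setminus\{1\}$. For $1\ne z\in Z$, the group $\C_X(z)/Z$ has automizer $E_0$, which acts fixed-point-freely on $P/Z$. So $1-p\rho(\C_X(z))=(1-p^{-2})/|E_0|$ by \eqref{eq:ab}, and these classes contribute $(p-1)(1-p^{-2})/|E|$.

Each nontrivial coset of $Z$ is a class of $P$. Let $xZ\in J$. Then $A_x=\langle x\rangle Z$ is a Sylow subgroup of $\C_X(x)$, and $Z$ is the set of elements of $A_x$ that are conjugate into $Z$. If $x^g=y\in P$, we may choose $g$ with $A_x^g=A_y$, and then $Z^g=Z$. Both $P$ and $P^g$ lie in the subgroup of $\N_X(A_y)$ that centralizes $Z$ and $A_y/Z$. After multiplying $g$ by an element of this subgroup, we have $g\in\N_X(P)$. This shows that the remaining classes correspond to the $E$-orbits on $J$. Taking $y=x$, it also shows that $E(\C_X(x))$ is the stabilizer $E_{xZ}$, acting faithfully on $Z$. So $1-p\rho(\C_X(x))=(1-p^{-1})/|E_{xZ}|$ by \eqref{eq:ab}, and these classes contribute $|J|(1-p^{-1})/|E|$. The formula follows.

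If $J\ne\emptyset$, then clearly $k_p(X)\ge2$. If $J=\emptyset$ and $x\in P\setminus Z$, then $\langle x\rangle Z$ lies in Sylow subgroups with centers $Z$ and $\langle x\rangle$. Together they induce $\SL_2(p)$ on $\langle x\rangle Z$, so $k_p(X)=1$.
\end{proof}

\subsection{Nonabelian chief factors}

For an almost simple group $A$ with socle $S$, we put
\[
\delta(A)=d_p(A)-d_p(A/S).
\]
The cohomological argument below goes back to Tate \cite{Tat64}.

\begin{lem}\label{lem:tate}
Let $N=S_1\times\dots\times S_n$ be a nonabelian minimal normal subgroup of $G$, and let $P\in\Syl_p(G)$. Then
\[
d_p(G)-d_p(G/N)=\sum_i\dim\Hom(P\cap S_i,\FF_p)^{\N_P(S_i)},
\]
where $S_i$ runs over representatives of the $P$-orbits on the simple factors. An orbit of length $n_p$ contributes $\delta(\N_G(S_1)/\C_G(S_1))$.
\end{lem}

\begin{proof}
Let $Q=P\cap N$, and take cohomology with coefficients in $\FF_p$. Inflation $H^2(PN/N)\to H^2(PN)$ is injective because $H^1(N)=0$. Restriction $H^2(PN)\to H^2(P)$ is injective because $P$ is a Sylow subgroup. Hence $H^2(P/Q)\to H^2(P)$ is injective, and the five-term exact sequence gives $d_p(P)-d_p(P/Q)=\dim H^1(Q)^P$. This is the formula.

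If the orbit of $S_i$ has length $n_p$, then $\N_P(S_i)\in\Syl_p(\N_G(S_i))$. The last assertion follows by applying the formula to $\N_G(S_i)/\C_G(S_i)$.
\end{proof}

\section{Theorem \ref{thm:B}}\label{sec:B}

In this section, $G$ and $\wt G$ have the same character table, and $N=S_1\times\dots\times S_n$ and $\wt N=\wt S_1\times\dots\times\wt S_n$ are corresponding nonabelian minimal normal subgroups.

\begin{lem}\label{lem:support}
The normal subsets $\bigcup_iS_i$ and $\bigcup_i\wt S_i$ correspond.
\end{lem}

\begin{proof}
Let $\wt Z$ be the normal subset corresponding to $Z=\bigcup_iS_i$. It is closed under inverses. An element outside $Z$ has at most two factorizations $ab$ with $a,b\in Z$. Therefore:
\begin{equation}\label{eq:three}
\text{an element with three distinct factorizations $ab$, where $a,b\in\wt Z$, lies in $\wt Z$.}
\end{equation}
Let $T$ be a simple factor of $\wt N$, and put $W=\wt Z\cap T$. Since $|\wt Z|=|\bigcup_i\wt S_i|$, it suffices to show that $W=T$.

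We first show that $W\ne\{1\}$. Some $y\in\wt Z$ does not centralize $T$, and we may assume that $y\notin T$. Then $y$ has a nontrivial component in another factor $T'$. Choose $g\in T$ with $z=y^{-1}y^g\ne1$. We have $z=(y^h)^{-1}y^{gh}$ for all $h\in T'$, and $y^h$ takes at least three values. So $z\in W$ by \eqref{eq:three}.

It remains to prove that the normal subset $W$ of $T$ is closed under products. If $a,b\in W$ do not commute, then $a\cdot b=b\cdot a^b=(aba^{-1})\cdot a$ lies in $W$ by \eqref{eq:three}. Suppose now that $a,b\in W$ and $ab\notin W$. Then $a$ and $b$ are nontrivial and commute. If $c\in W$ commutes with neither of them, the same is true of $c'=c^a\ne c$. Then
\[
a\cdot b=(ac)(c^{-1}b)=(ac')(c'^{-1}b)
\]
are three factorizations with factors in $W$, contrary to \eqref{eq:three}. Hence $W_a=W\setminus\C_T(a)$ centralizes $b$. But $\langle W_a\rangle\neq1$ is normalized by $W_a$ and by $W\cap\C_T(a)$, and so by $T$. Thus $\langle W_a\rangle=T$ centralizes $b$, a contradiction.
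\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Say that $\chi\in\Irr(G)$ has \emph{support} $s$ if the irreducible constituents of $\chi_N$ are nontrivial on exactly $s$ factors. The sum of $\chi(z)/\chi(1)$ over the nontrivial elements $z\in\bigcup_iS_i$ is then $(n-s)|S_1|-n$. By Lemma \ref{lem:support}, $\chi$ and $\wt\chi$ have the same support. Let $\Pi_s$ be the orthogonal projection onto the span of the irreducible characters of support $s$.

Put $Y=\N_G(S_1)/(S_2\cdots S_n)$ and $\cM=\Irr(Y)\setminus\Irr(Y/S_1)$. We view characters of $Y$ as characters of $\N_G(S_1)$. By Clifford theory, $\phi\mapsto\phi^G$ is a bijection from $\cM$ to the set of irreducible characters of support $1$. This gives a bijection $\cM\to\wt\cM$ that commutes with complex conjugation.

For $\phi,\phi'\in\cM$, let $b(\phi,\phi')$ be the part of $\phi\phi'$ that is trivial on $S_1$. A module affording $\phi^G$ has the form $\bigoplus_iV_i$, where $G$ permutes the summands, $S_i$ has no nonzero fixed vector in $V_i$, and the other factors act trivially on $V_i$. Hence
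\begin{equation}\label{eq:two}
\Pi_0(\phi^G\phi'^G)=b(\phi,\phi')^G,\qquad \Pi_1(\phi^G\phi'^G)=(\phi\phi'-b(\phi,\phi'))^G,
\end{equation}
and $\Pi_2(\phi^G\phi'^G)$ is afforded by $\bigoplus_{i\ne j}V_i\otimes V_j'$. In a tensor product of two modules of this last kind, summands indexed by $(i,j)$ and $(k,l)$ yield nonzero $N$-fixed vectors only if $\{i,j\}=\{k,l\}$. So for $\phi_1,\dots,\phi_4\in\cM$ and $b_{ij}=b(\phi_i,\phi_j)$ we have
\[
\Pi_0\bigl(\Pi_2(\phi_1^G\phi_2^G)\,\Pi_2(\phi_3^G\phi_4^G)\bigr)=b_{13}^Gb_{24}^G+b_{14}^Gb_{23}^G-(b_{13}b_{24}+b_{14}b_{23})^G.
\]
Together with \eqref{eq:two}, this shows that the numbers
\[
\beta(\phi_1,\phi_2,\phi_3,\phi_4)=[b_{13}b_{24}+b_{14}b_{23},1_Y]
\]
are the same for $G$ and $\wt G$.

Some nontrivial irreducible character of $S_1$ extends to $\Aut(S_1)$ \cite[Thms.~2--4]{BCLP07}. So there is $\phi_0\in\cM$ that restricts irreducibly to $S_1$. For $\chi_0=\phi_0^G$, this property means that $[(\chi_0)_N,(\chi_0)_N]=n$, so $\wt\phi_0$ has it too. By \eqref{eq:two}, the permutation character on the simple factors is $\Pi_0(\chi_0\ov{\chi_0})$. This proves the second assertion.

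By Gallagher's theorem, $\psi\mapsto\psi\phi_0$ is a bijection from $\Irr(Y/S_1)$ to the set of $\phi\in\cM$ with $[(\phi^G)_N,(\chi_0)_N]\ne0$. We use it to extend $\cM\to\wt\cM$ to a bijection $\Irr(Y)\to\Irr(\wt Y)$. For $\psi,\psi',\psi''\in\Irr(Y/S_1)$ and $\phi,\phi',\phi''\in\cM$, we have
\begin{align*}
[\phi\phi',\phi'']&=[\phi^G\phi'^G,\phi''^G],\\
2[\psi\psi',\psi'']&=\beta(\psi\phi_0,\psi'\phi_0,\ov{\psi''\phi_0},\ov{\phi_0}),\\
[\psi\phi,\phi']&=\beta(\psi\phi_0,\phi,\ov{\phi_0},\ov{\phi'})\quad\text{if $\phi$ is not of the form $\psi'\phi_0$.}
\end{align*}
If $\phi=\psi'\phi_0$, then $\psi\phi$ is given by the second line. Finally, $[\phi\phi',\psi]=[\psi\ov\phi,\phi']$, and $[\psi\psi',\phi]=[\psi\phi,\psi']=0$. Thus our bijection preserves all structure constants of the character ring. The columns of a character table are the homomorphisms from this ring to $\mathbb C$, so $Y$ and $\wt Y$ have the same table, with $S_1$ corresponding to $\wt S_1$.

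Now $\C_Y(S_1)$ is the largest normal subgroup of $Y$ that meets $S_1$ trivially, and $Y/\C_Y(S_1)\cong\N_G(S_1)/\C_G(S_1)$. The theorem follows.
\end{proof}

\section{Reduction of Theorem \ref{thm:A}}\label{sec:red}

We now derive Theorem \ref{thm:A} from Theorems \ref{thm:irred} and \ref{thm:almost} below.

\begin{pro}\label{pro:aut}
Let $p$ be odd, and let $H$ and $\wt H$ have the same character table. Suppose that $d_p(H)=2$, that $d_p(H/K)=d_p(\wt H/\wt K)$ for all $K\trianglelefteq H$, and that $E(\wt H)$ is an irreducible subgroup of $\GL_2(p)$. Let $L\le H$ and $\wt L\le\wt H$ be matched subgroups of $p'$-index. Then
\[
|E(H)|=|E(\wt H)|\qquad\text{and}\qquad |E(L)|<(p+1)|E(\wt L)|.
\]
\end{pro}

\begin{proof}
Let $P\in\Syl_p(L)$ and $\wt P\in\Syl_p(\wt L)$. Choose $K\trianglelefteq H$ maximal with $d_p(H/K)=2$. Factoring out $K$ and $\wt K$ changes neither the Frattini quotients of the Sylow subgroups nor the four automizers. By Lemma \ref{lem:matched}(iv), we may assume that $K=1$.

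Let $M$ be any minimal normal subgroup of $H$. Then $\wt P\cap\wt M\not\le\Phi(\wt P)$, so $\wt P\le\wt M$ by irreducibility. Hence $P\le M$ and $P\cong\wt P$. If $P$ is abelian, then it is homocyclic. In that case Lemmas \ref{lem:matched}(ii) and \ref{lem:count}(i) give $|E(L)|=|E(\wt L)|$, and likewise $|E(H)|=|E(\wt H)|$.

Suppose that $P$ is nonabelian. Then $M$ is simple, and $H$ and $\wt H$ are almost simple. By the Frattini argument, $|\N_H(P)|=|\N_M(P)||H:M|$, and $M\C_H(P)$ is the normal subgroup generated by $M$ and the classes of $p'$-size. Since $|\C_H(P)|=|\C_M(P)||M\C_H(P):M|$, we conclude that $|E(H)|=|E(\wt H)|$.

By Theorem \ref{thm:irred}, two cases remain. Suppose first that $P$ is extraspecial of order $p^3$ and exponent $p$. We apply Lemma \ref{lem:count}(ii) to $L$ and $\wt L$ and obtain
\[
\frac{|E(L)|}{|E(\wt L)|}=\frac{p^2-1+p|J|}{p^2-1+p|\wt J|}\le p+1.
\]
Equality would force $\wt J=\emptyset\ne J$, which contradicts $k_p(L)=k_p(\wt L)$.

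Finally, suppose that $M\cong J_3$ and $p=3$. By \cite{Atlas}, $\C_{\Aut(M)}(P)\le P$, and $\N_M(P)$ is the only maximal subgroup of $M$ containing $P$. Since $|L\cap M|=|\wt L\cap\wt M|$, either both $L$ and $\wt L$ contain the socle, or both have a normal Sylow $3$-subgroup. As $|L|=|\wt L|$, we get $|E(L)|=|E(\wt L)|$ in either case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We use induction on $|G|$, and may assume that $G\neq1$. Let $N$ be a minimal normal subgroup of $G$, and put $H=G/N$ and $\wt H=\wt G/\wt N$. By induction, $d_p(H/K)=d_p(\wt H/\wt K)$ for all $K\trianglelefteq H$. So we must show that
\[
u=d_p(G)-d_p(H)\qquad\text{and}\qquad\wt u=d_p(\wt G)-d_p(\wt H)
\]
are equal. If $p\nmid|N|$, both are zero. If $p\nmid|H|$, then $P\cong\wt P$ because $N\cong\wt N$. We therefore assume that $p$ divides both $|N|$ and $|H|$. In particular, $u\le2$.

\medskip
\textit{Step 1: We may assume that $N$ is a $p$-group.}

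Suppose that $N=S_1\times\dots\times S_n$ is nonabelian, and let $A=\N_G(S_1)/\C_G(S_1)$. By Theorem \ref{thm:B}, $A$ and $\wt A$ have the same character table. Every summand in Lemma \ref{lem:tate} is positive, so $P$ has at most two orbits on the simple factors.

If $P$ is transitive, then $n$ is a power of $p$, so $\wt P$ is transitive as well. Then $u=\delta(A)=\delta(\wt A)=\wt u$ by Lemma \ref{lem:tate} and Theorem \ref{thm:almost}.

Suppose that $P$ has two orbits, of lengths $p^a\le p^b$. Then each contributes $1$ to $u=2$, and $H$ and $\wt H$ have cyclic Sylow $p$-subgroups. In such a group, the character values at a $p$-element $y\ne1$ generate a field whose degree has $p$-part $o(y)/p$. So corresponding $p$-elements of $H$ and $\wt H$ have the same order. By Theorem \ref{thm:B} they also fix the same number of simple factors. Hence $\wt P$ has two orbits too, of lengths $p^a$ and $p^b$.

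If $a=b$, then $p$ is odd, since $n$ is not a power of $p$. Both orbits then have length $n_p$, and $u=2\delta(A)=2\delta(\wt A)=\wt u$ by Theorem \ref{thm:almost}.

If $a<b$, take $S_j$ in the longer orbit. Then $\N_P(S_j)$ is properly contained in a Sylow subgroup $P_1$ of $\N_G(S_j)$. Write $P_1/(P\cap N)=\langle y\rangle$. The image of $\N_P(S_j)$ lies in $\langle y^p\rangle$, so the nilpotent map $(y-1)^p=y^p-1$ has a one-dimensional kernel on $V=\Hom(P\cap S_j,\FF_p)$. This forces $\dim V=1$. Thus $S_j$ has cyclic Sylow $p$-subgroups, and each of the two orbits of $\wt P$ contributes $1$ to $\wt u$. So again $\wt u=u$.

\medskip
From now on we use the notation of Lemma \ref{lem:U}, so that $|U|=p^u$ and $|\wt U|=p^{\wt u}$. For $O\in\cO$, let $\pi_O$ be the permutation character of $H$ on $O$. It corresponds to $\pi_{\wt O}$ by Lemma \ref{lem:matched}(i).

\medskip
\textit{Step 2: We may assume that $d_p(H)=2$, $u=1$ and $\wt u\ge2$.}

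Since $|\cO|=|\wt\cO|$, we have $u=0$ if and only if $\wt u=0$. If $P/N$ is cyclic, then Lemma \ref{lem:U}(i) gives
\begin{equation}\label{eq:cyclic}
|U|=\sum_{O\in\cO}\min\{\pi_O(y)\mid y\text{ a $p$-element of }H\},
\end{equation}
and the right side is the same for $\wt G$. As $u+d_p(H)\le3$, the step follows.

\medskip
Let $\cN=\N_H(P/N)$ and $C=C(H)\trianglelefteq\cN$. Let $C_0$ be the kernel of the action of $C$ on $U$, and put $D=C/C_0$. We define $\wt\cN$, $\wt C$, $\wt C_0$ and $\wt D$ in the same way. Since $|U|=p$, the group $D$ is cyclic of order dividing $p-1$, and $\cN$ centralizes it. By Burnside's fusion theorem, intersection with $C$ is a bijection from the classes of $p'$-elements of $H$ of $p'$-size to the $\cN$-classes in $C$. So the $\cN$-classes in $C$ correspond to the $\wt\cN$-classes in $\wt C$.

\medskip
\textit{Step 3: The subgroups $C_0$ and $\wt C_0$ correspond, $\wt D$ acts fixed-point-freely on $\wt U$, and every prime divisor of $|\wt D|$ divides $p-1$.}

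Let $c\in C$, and let $c'\in G$ be a $p'$-element mapping to $c$. If $c\in C_0$, then $c'$ centralizes $P/\Phi(P)$, and hence $P$, by coprime action. Conversely, if $c'$ centralizes some Sylow $p$-subgroup of $G$, then it centralizes $N$, and $c\in C_0$. So $c\in C_0$ if and only if the class of $c'$ has $p'$-size. The same holds in $\wt G$, and the first assertion follows. The third then follows from Higman's theorem.

The $p$-group $P/N$ acts on the fixed points of $c$ in each $O\in\cO$. By Lemma \ref{lem:U}(i),
\[
|\C_U(c)|\equiv\sum_{O\in\cO}\pi_O(c)\pmod p.
\]
For $c\notin C_0$ the left side is $1$. The same congruence in $\wt H$ shows that $\C_{\wt U}(\wt c)=1$ for all $\wt c\in\wt C\setminus\wt C_0$.

\medskip
\textit{Step 4: $|\wt D|=|D|$.}

For a subset $K$ of $p'$-size in a group, call $|K|^{-1}\sum_{x\in K}x$ its \emph{average} in the group algebra over $\FF_p$. Modulo $p$, the sizes and structure constants of the $\cN$-classes in $C$ are those of the associated classes of $H$, as one sees by counting fixed points of $P/N$. Hence there is an algebra isomorphism $(\FF_pC)^{\cN}\to(\FF_p\wt C)^{\wt\cN}$ that matches the averages of corresponding classes. By Step 3, it also matches the averages of $C_0$ and $\wt C_0$, which are idempotents. Multiplying by these idempotents, we find that the averages of the $\wt\cN$-classes in $\wt D$ form a multiplicative group $\Gamma\cong D$.

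The class averages also form a group in each quotient of $\wt D$ by an $\wt\cN$-invariant subgroup. The inverse of the average of a class $K$ must be the average of $K^{-1}$. Comparing coefficients of $1$ in their product gives $|K|\equiv1\pmod p$.

By Step 3, $\wt D$ is trivial or a Frobenius complement. So its Sylow subgroups are cyclic or generalized quaternion, and it has at most one nonabelian composition factor, namely $A_5$ \cite[\S18]{Pas68}. Consider an $\wt\cN$-chief factor of $\wt D$. It is not $A_5$, which would contain classes of sizes $15$ and $20$. Thus it has prime order dividing $p-1$, or it has order $4$ and $p$ is odd. In both cases the congruence forces all its classes to have size $1$.

So $\wt\cN$ centralizes every such chief factor. If $Z\le\wt D$ is centralized by $\wt\cN$, then $Z\le\Gamma$, and the $\wt\cN$-classes of $\wt D/Z$ correspond to the cosets in $\Gamma/Z$. By induction along a chief series, $|\wt D|=|\Gamma|=|D|$.

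\medskip
\textit{Final step.}

The nontrivial orbits in $\cO$ are Galois conjugate, and hence so are those in $\wt\cO$. If there are $m$ of them, then each meets $U$ in $(p-1)/m$ elements, and each of their counterparts meets $\wt U$ in $(p^{\wt u}-1)/m$ elements. Fix nontrivial characters $\lambda\in O\cap U$ and $\wt\lambda\in\wt O\cap\wt U$. The groups $L=G_\lambda/N$ and $\wt L=\wt G_{\wt\lambda}/\wt N$ are matched. By Step 3 we have $C\cap L=C_0$ and $\wt C\cap\wt L=\wt C_0$. Therefore
\[
|O\cap U|=|\cN:\cN\cap L|=|D|\,|E(H):E(L)|,
\]
and likewise in $\wt H$. Step 4 now gives
\begin{equation}\label{eq:jump}
|E(\wt H):E(\wt L)|=\frac{p^{\wt u}-1}{p-1}\,|E(H):E(L)|,\qquad\wt u\ge2.
\end{equation}
We show that this is impossible.

Suppose that $p=2$. Automizers in $\GL_2(2)$ have order $1$ or $3$, so $|E(\wt H)|=3$, $E(\wt L)=1$ and $E(H)=E(L)$. The matching of $L$ and $\wt L$ preserves degrees, the principal block and Galois action. By Theorem \ref{thm:NV}, $E(L)=1$. Thus $E(H)=1$, and Theorem \ref{thm:NV} gives $E(\wt H)=1$, a contradiction.

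So $p$ is odd. By Proposition \ref{pro:aut} and \eqref{eq:jump}, $E(\wt H)$ is reducible, and its order divides $(p-1)^2$. Then \eqref{eq:jump} forces $\wt u=2$ and $p+1\mid4$. Hence
\[
p=3,\qquad|E(\wt H)|=4,\qquad E(\wt L)=1,\qquad E(L)=E(H).
\]
If $d_3(X)=2$ and $\bO^3(X)<X$, then $E(X)\le\GL_2(3)$ has a trivial constituent, and so $|E(X)|\le2$. It follows that $\bO^3(\wt H)=\wt H$, and therefore $\bO^3(H)=H$. By Lemma \ref{lem:E}, $E(H)\ne1$ and $|E(H)|\equiv1\pmod3$. Thus $|E(L)|\ge4$, and $\bO^3(L)=L$. Now Lemma \ref{lem:matched}(iii) gives $\bO^3(\wt L)=\wt L$. Since $E(\wt L)=1$, this contradicts Lemma \ref{lem:E}(ii).
\end{proof}

\section{Simple groups}\label{sec:simple}

It remains to prove the following two statements. For the automorphism groups of the groups of Lie type we refer to \cite[Sec.~2.5]{GLS98}.

\begin{thm}\label{thm:irred}
Let $p$ be odd, and let $S$ be a simple group with a nonabelian $2$-generated Sylow $p$-subgroup $P$. Suppose that $\N_{\Aut(S)}(P)$ acts irreducibly on $P/\Phi(P)$. Then $P$ is extraspecial of order $p^3$ and exponent $p$, or else $p=3$ and $S\cong J_3$.
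\end{thm}

\begin{thm}\label{thm:almost}
Let $p$ be any prime, and let $A$ and $\wt A$ be almost simple groups with the same character table. If $\delta(A)\le2$, then $\delta(\wt A)=\delta(A)$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:irred}}

The group $P$ has no characteristic maximal subgroup. In particular, $P/P'$ is homocyclic, and if $|P|=p^3$, then $P$ has exponent $p$.

Suppose that $P=T\rtimes W$ with $T$ abelian and $|W|=p$. Since $T$ is not characteristic, $P$ has a second abelian maximal subgroup, and so $|P'|=p$. Since $P/P'$ has a direct factor of order $p$, we get $|P|=p^3$.

This rules out alternating groups, where $P$ would be $C_p\wr C_p$. It also settles the groups of Lie type in characteristic different from $p$. There $P=T\rtimes W$, where $T\neq1$ is abelian and $W$ is a Sylow subgroup of a relative Weyl group \cite[Thm.~4.10.2]{GLS98}. As $P$ is $2$-generated, $W$ is cyclic. For classical groups, $W$ is a Sylow subgroup of a symmetric group. For exceptional groups, $W$ is elementary abelian or a Sylow $3$-subgroup of a Weyl group of type $E$, and the latter is not cyclic. Hence $|W|=p$.

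Next let $S$ be of Lie type over $\FF_{p^f}$. The simple root subgroups show that $d_p(S)\ge f\ge3$ for the Ree groups, and that $d_p(S)\ge lf$ otherwise, where $l$ is the rank of the algebraic group. So $S$ is $\PSL_3^{\pm}(p)$, $\PSp_4(p)$ or $G_2(p)$. In the first case $|P|=p^3$. The group $G_2(3)$ does not occur, since $d_3(G_2(3))=3$. In the other cases there is no graph automorphism. Then $\N_{\Aut(S)}(P)$ normalizes the unipotent radical of a maximal parabolic subgroup, which has index $p$ in $P$. This is a contradiction.

Finally, let $S$ be sporadic or the Tits group, with $|P|>p^3$. For $p=3$, the only such group with $2$-generated Sylow subgroups is $J_3$; see the list in \cite[Sec.~3]{Ket25}. For $p\ge5$ we use \cite{Atlas}. If $(S,p)$ is $(Co_1,5)$, $(HN,5)$, $(Ly,5)$, $(B,5)$ or $(M,7)$, then $\bO_p(\N_S(\Z(P)))$ is extraspecial of index $p$ in $P$, contrary to irreducibility. The only other case is $(M,5)$, where $P=5^{1+6}\rtimes5^2$ is not $2$-generated. \qed

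\subsection{Proof of Theorem \ref{thm:almost}}

We identify the two socles with one simple group $S$. Fix $P_0\in\Syl_p(\Aut(S))$, and put
\[
Q=P_0\cap S,\qquad X=P_0/Q\in\Syl_p(\Out(S)),\qquad V=\Hom(Q,\FF_p).
\]
After conjugating $A$ and $\wt A$ in $\Aut(S)$, we may assume that $X$ contains Sylow $p$-subgroups $R$ of $A/S$ and $\wt R$ of $\wt A/S$. By Lemma \ref{lem:tate}, $\delta(A)=\dim V^R$ and $\delta(\wt A)=\dim V^{\wt R}$.

Since $|R|=|\wt R|$, we are done if $X$ is cyclic. So we assume that $X$ is not cyclic. Then $S$ is of Lie type over some field $\FF_q$, where we regard $A_6$ as $\PSL_2(9)$. The following three lemmas complete the proof.

\begin{lem}
Theorem \ref{thm:almost} holds if $p$ divides $q$.
\end{lem}

\begin{proof}
As $X$ is not cyclic, $S$ is untwisted and simply laced, and $X$ is the direct product of a group of field automorphisms and a group of graph automorphisms of order $p$. Let $\Delta$ be the set of simple roots. Then $Q/\Phi(Q)=\bigoplus_{\alpha\in\Delta}\FF_q$. By the normal basis theorem, $V$ is the permutation module on $\Omega=\Delta\times\mathrm{Gal}(\FF_q/\FF_p)$, and $X$ has a regular orbit on $\Omega$. The group $R$ has $\delta(A)\le2$ orbits on $\Omega$. So either $R=X=\wt R$, or $X$ is regular on $\Omega$ and $\delta(A)=|X:R|=\delta(\wt A)$.
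\end{proof}

\begin{lem}
Theorem \ref{thm:almost} holds if $p$ is odd and does not divide $q$.
\end{lem}

\begin{proof}
Here $S=\PSL_n^\epsilon(q)$ with $p\mid(n,q-\epsilon)$, or $p=3$ and $S=E_6^\epsilon(q)$ with $3\mid q-\epsilon$, or $p=3$ and $S=\POm_8^+(q)$. In the last case we choose $\epsilon=\pm1$ with $3\mid q-\epsilon$.

Write $q=q_0^{p^k}$ with $k$ maximal, and note that $\epsilon q_0\equiv1\pmod p$. Let $\mathbf G$ be the adjoint algebraic group. Let $F_0$ be the standard $q_0$-Frobenius map, composed with the Chevalley involution if $\epsilon=-1$, and put $F=F_0^{p^k}$. Then $\mathbf G^F$ is the group of inner-diagonal automorphisms of $S$, and $F_0$ induces a generator $\varphi$ of the $p$-part of the group of field automorphisms. The map $F_0$ acts on a maximal torus $\mathbf T$ as $t\mapsto t^{\epsilon q_0}$, and it centralizes Tits' extended Weyl group. Let $T^*$ and $W$ be Sylow $p$-subgroups of $\mathbf T^F$ and of the extended Weyl group, and put $T=T^*\cap S$. We may assume that $Q=T\rtimes W$ and that $T^*W\langle\varphi\rangle\le P_0$.

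Clearly $\varphi$ centralizes $Q/\Phi(Q)$. So does $t^p$ for $t\in T^*$, because $[t^p,w]=[t,w]^p\in\Phi(Q)$ for $w\in W$. Hence the subgroup $X_0=\langle\varphi\rangle\Phi(X)$, of index $p$ in $X$, acts trivially on $V$. It therefore suffices to show that the character table of $A$ decides whether $R\le X_0$.

Suppose first that $S=\POm_8^+(q)$, so that $X_0=\langle\varphi\rangle$. Let $\mathcal Z(A)$ be the set of $s\in S$ with $s^3=1$ and $3\nmid|s^A|$. By Burnside's fusion theorem, a $3$-element with class size prime to $3$ satisfies $s^3=1$ if and only if it is conjugate to $s^4$. So the table determines $|\mathcal Z(A)|$. Also $\mathcal Z(A)\subseteq\mathcal Z(S)$. If $R\le X_0$, then equality holds, because $\varphi$ centralizes the elements of order $3$ in $\Z(Q)\le T$.

Now let $s\in S$ be the image of an element with eigenvalues $\omega,\omega^{-1},1,\dots,1$, where $\omega$ has order $3$. Its centralizer contains the image of $\Omega_2^\epsilon(q)\times\Omega_6^\epsilon(q)$, so $s\in\mathcal Z(S)$. Its connected centralizer in $\mathbf G$ lies in one of the three classes of Levi subgroups of type $A_3$, and triality permutes these classes cyclically. If $R\not\le X_0$, it follows that $3$ divides $|s^A|$. Thus $R\le X_0$ if and only if $|\mathcal Z(A)|=|\mathcal Z(S)|$.

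In the remaining cases $X=B\rtimes\langle\varphi\rangle$, where $B=T^*/T$ is cyclic. The subspace $\Hom(Q/T,\FF_p)$ of $V$ is centralized by $X$, so $d_p(W)\le\delta(A)\le2$. For $S=\PSL_n^\epsilon(q)$ this gives $n\in\{p,2p,p^2\}$. In all cases $B$ has index at most $2$ in $\mathbf G^F/S$, and $X\trianglelefteq\Out(S)$. Hence $R\trianglelefteq A/S$, and for $v\in S$ the number $|v^A|_p/|v^S|_p$ is the length of the $R$-orbit of the class $v^S$.

We claim that every $X$-orbit of unipotent classes of $S$ contains a class fixed by $\varphi$. We work in the simply connected algebraic group. Each of its unipotent classes contains an $F_0$-fixed element $v$, and the classes of $S$ that it yields correspond to the $F$-classes of the component group of the centralizer of $v$. This component group is the direct product of a quotient of the $p$-part of the center and a group that has order at most $2$ or is the symmetric group of degree $3$. In type $A$ this holds because the component group is a quotient of the center, and for $E_6$ see \cite{Miz77,LS12}. The group $B$ permutes the $F$-classes of the first factor transitively. In each factor, $\varphi$ fixes the $F$-class of $1$. The second factor has at most three $F$-classes and $\varphi$ has odd order, so $\varphi$ fixes them all. The claim follows.

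Thus each $X$-orbit of unipotent classes is a quotient of the $X$-set $X/\langle\varphi\rangle$, which we identify with $B\cong\mathbb Z/p^j\mathbb Z$. The orbit of a regular unipotent class is isomorphic to $B$, because the centralizer in $\mathbf G$ of a regular unipotent element is unipotent. An element of $X\setminus X_0$ acts on $B$ as $x\mapsto ax+b$ with $a\equiv1$ and $b\not\equiv0\pmod p$. As $p$ is odd, this is a single cycle. On the other hand, $X_0$ is not transitive on $B$. Therefore the sum
\[
\sum_{v\in S\text{ unipotent}}|v^A|_p
\]
equals the corresponding sum for $SP_0$ if $R\not\le X_0$, and it is smaller if $R\le X_0$. The table of $A$ determines this sum, and the same argument applies to $\wt A$.
\end{proof}

\begin{lem}
Theorem \ref{thm:almost} holds if $p=2$ and $q$ is odd.
\end{lem}

\begin{proof}
We first show that $E(A)=1$. By \cite{Kon05}, a simple group of Lie type in odd characteristic has $E(S)=1$ unless it is a Ree group or $\PSp_{2m}(q)$ with $m\geq 1$ and $q\equiv\pm3\pmod8$. These exceptions have cyclic $X$. So $E(S)=1$, and $\Out(S)$ acts on $Q/\Phi(Q)$.

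The group $K=\bO_{2'}(\Out(S))$ is generated by field and diagonal automorphisms of odd order. A field automorphism of odd order centralizes a subgroup of odd index in $S$. Diagonal automorphisms of odd order occur only in types $A_{n-1}$ and $E_6$. They are induced by the center of a Levi subgroup of odd index: in type $A_{n-1}$ we take the block diagonal subgroup given by the binary expansion of $n$, and in type $E_6$ a Levi subgroup of type $D_5$. Hence $K$ acts trivially on $Q/\Phi(Q)$.

Let $P=P_0\cap A\in\Syl_2(A)$, and let $a\in\N_A(P)$ have odd order. If $aS\in K$, then $a$ centralizes both $P/Q$ and $Q/\Phi(Q)$, and so it centralizes $P$.

Suppose that $aS\notin K$. Then $\Out(S)/K$ is not a $2$-group, so $S=\POm_8^+(q)$. Here $\Out(S)$ is the direct product of the symmetric group of degree $4$ and the group of field automorphisms, and $a$ maps to a $3$-cycle in the first factor. Since $a$ normalizes $R$, the group $R$ consists of products of diagonal and field automorphisms. Choose $\epsilon=\pm1$ with $4\mid q-\epsilon$, and note that $\epsilon=1$ if there is a field automorphism of even order. We may assume that $Q$ lies in the normalizer of a torus of type $(q-\epsilon)^4$. Then $Q$ maps onto a Sylow $2$-subgroup $C_2^3\rtimes D_8$ of the Weyl group, and diagonal and field automorphisms of $2$-power order act trivially on the Frattini quotient of this image. So $\delta(A)\ge3$, a contradiction.

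Thus $E(A)=1$, and $E(\wt A)=1$ by Theorem \ref{thm:NV}. Then also $E(A/S)=E(\wt A/S)=1$.

Let $Y$ be any finite group with $E(Y)=1$. Its Sylow $2$-normalizer is the direct product of a Sylow $2$-subgroup and $C(Y)$. By the Isaacs--Navarro Galois conjecture, proved in \cite[Thm.~A]{RS25}, $\sigma$ fixes equally many irreducible characters of odd degree in $Y$ and in this normalizer. That number is $2^{d_2(Y)}|\Irr(C(Y))|$. By Brauer's first main theorem, $|\Irr(C(Y))|$ is the number of $2$-blocks of $Y$ of maximal defect. So the table of $Y$ determines $d_2(Y)$. Applying this to $A$ and $A/S$ gives $\delta(A)=\delta(\wt A)$.
\end{proof}

\subsection{Related remarks}

Formula \eqref{eq:cyclic} holds for any normal $p$-subgroup $N$ such that $G/N$ has cyclic Sylow $p$-subgroups. For such groups, which include those of \cite[Thm.~B]{KMRS26}, the character table therefore determines $|P:\Phi(P)|$ with no bound on the number of generators.

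In general, Lemma \ref{lem:U} gives $|U|=\sum_\lambda|\N_G(P):\N_{G_\lambda}(P)|$, where $\lambda$ runs over representatives of the $\N_G(P)$-orbits on $U$. To go beyond three generators by this method, one would have to compare the Sylow normalizers of matched subgroups in many more cases than we do in Section \ref{sec:red}. We have not been able to do this.

\end{document}
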